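# An elementary proof of the Jellett–Liebmann theorem in $\mathbb S^n\times\mathbb R$ and $\mathbb H^n\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima, Manfio and dos Santos proved that a compact, connected, strictly convex immersed hypersurface of $\mathbb S^n\times\mathbb R$ or $\mathbb H^n\times\mathbb R$, $n\ge3$, with constant $r$-th mean curvature is an embedded rotational sphere. We give a direct proof that treats both spaces and all $n\ge2$ at once. Beyond elementary geometry and topology, it uses only Hopf's maximum principle for linear equations.

## 1. Introduction

Let $Q$ be $\mathbb S^n$ or $\mathbb H^n$. A hypersurface of $Q\times\mathbb R$ is *strictly convex* if its second fundamental form is definite at every point. We orient it so that its principal curvatures $k_1,\dots,k_n$ are positive. Its $r$-th mean curvature is the elementary symmetric polynomial $H_r=\sigma_r(k_1,\dots,k_n)$. Hypersurfaces are smooth and have no boundary.

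**Theorem A.** *Let $n\ge2$ and $1\le r\le n$. Let $f:\Sigma^n\to Q\times\mathbb R$ be a compact, connected, strictly convex immersed hypersurface with $H_r$ constant. Then $f$ is an embedding, $\Sigma$ is a sphere, and $f(\Sigma)$ is invariant under all rotations about an axis $\{o\}\times\mathbb R$.*

### Previous results

For $n\ge3$, this is the Jellett–Liebmann-type theorem of de Lima, Manfio and dos Santos [LMS, Theorem 17]. The case $r=1$ is due to de Lima [L]. For $n=2$, see Abresch–Rosenberg [AR] and Espinar–Gálvez–Rosenberg [EGR]. De Lima, Ramos and dos Santos [LRS] extended the theorem to elliptic Weingarten hypersurfaces. Alencar, Batista and Rosenberg [ABR] recently gave an integral proof for $r=1$ under a pinching hypothesis.

The proof in [LMS], the simplest I know of the full statement, combines several global results.

1. Embeddedness comes from the Hadamard–Stoker theorems of [L]. These use Morse theory and apply the theorems of do Carmo–Warner [CW] and Alexander [A] to horizontal sections. (One can instead use [A] directly in $\mathbb H^n\times\mathbb R$, and [ER] in $\mathbb S^n\times\mathbb R$.)
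2. In $\mathbb H^n\times\mathbb R$, symmetry comes from the Alexandrov-type theorem of Elbert and Sa Earp [ES], proved by moving horizontal and then vertical hyperplanes.
3. In $\mathbb S^n\times\mathbb R$, moving horizontal hyperplanes gives a plane of symmetry. Then [CW] places $\Sigma$ over a hemisphere, and a second moving-plane argument gives rotational symmetry.

### What is new

The contribution is the proof. It replaces all three items by two short arguments, given in full.

* **Convexity (§2).** Along a curve of $\Sigma$ lying over a geodesic of $Q$, the absolute value of the angle function is concave wherever it is small. So geodesics can be lifted, and $\Sigma$ consists of two graphs over one convex set. This gives embeddedness and the hemisphere together, without using the curvature equation.
* **Symmetry (§3).** Let $E$ be the set of directions of horizontal chords of $\Sigma$. By the maximum principle, every boundary point of $E$ defines a reflection symmetry, which must fix the lowest point $(o,t_0)$. Connectedness then forces $E\perp o$, and this says exactly that $\Sigma$ is rotational.

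No Morse theory, Hadamard-type theorem, moving-plane procedure or unique continuation theorem is needed. The maximum principle is applied once.

Comparing a hypersurface with its mirror image is Alexandrov's idea [Al]. The lifting argument is a local-to-global convexity argument in the tradition of Tietze and Nakajima; geodesics of a pulled-back metric are also used in [ER].

Section 4 is not needed for Theorem A. It identifies the sphere and briefly reproves the corresponding existence theorems of [LMS].

The one analytic input is the following form of the strong maximum principle and the boundary point lemma [GT, Lemma 3.4 and Theorem 3.5].

**Hopf's principle.** *Let $Z\subset\mathbb R^n$ be a ball $\{|z|<\eta\}$ or a half-ball $\{|z|<\eta,\ z_1>0\}$. Let $w\in C^2(\overline Z)$ solve a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i+cw=0$ with bounded coefficients. If $w$ does not change sign in $Z$, $w(0)=0$ and $Dw(0)=0$, then $w\equiv0$.*

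No sign condition on $c$ is needed: if $w\ge0$, then $w$ is a supersolution when $c$ is replaced by $\min(c,0)$.

## 2. Convexity

This section does not use the hypothesis on $H_r$.

Realize $Q$ as the unit sphere in Euclidean $\mathbb R^{n+1}$, or as the upper sheet of $\langle y,y\rangle=-1$ in Lorentzian $\mathbb R^{n+1}$. Call a subset of $Q$ *convex* if it contains no antipodal pair and contains the shortest arc between any two of its points.

Write $f=(x,h)$. Let $N=(\nu,\theta)$ be the unit normal for which the second fundamental form $B$ is positive definite. Let $T=\partial_t-\theta N$ be the tangential part of the parallel field $\partial_t$. Then
$$|T|^2=1-\theta^2,\qquad d\theta=-B(T,\cdot).$$

Put $\Gamma=\{\theta=0\}$. Off $\Gamma$, the projection $x:\Sigma\to Q$ is a local diffeomorphism. On $\Gamma$, the vector $T=\partial_t$ spans $\ker dx$, and $d\theta(T)<0$. So $\Gamma$ is a regular level set of $\theta$, and $x|_\Gamma$ is an immersion.

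Let $\gamma:[0,1]\to\Sigma\setminus\Gamma$ be a curve such that $x\circ\gamma$ is a nonconstant geodesic. Primes denote derivatives along $\gamma$. Its acceleration in $Q\times\mathbb R$ is $h''\partial_t=h''T+h''\theta N$, so
$$\nabla_{\gamma'}\gamma'=h''T,\qquad \theta h''=B(\gamma',\gamma')>0. \tag{1}$$
Since $\theta''=\operatorname{Hess}\theta(\gamma',\gamma')+d\theta(\nabla_{\gamma'}\gamma')$, it follows that
$$\theta\theta''=\theta\operatorname{Hess}\theta(\gamma',\gamma')-B(\gamma',\gamma')\,B(T,T).$$
By compactness, $\operatorname{Hess}\theta$ is bounded and $B$ is uniformly positive. Hence there is $\delta>0$, depending only on $f$, such that $|\theta|''<0$ wherever $|\theta|\le\delta$. Considering a minimum of $|\theta|$ on $\gamma$, we obtain
$$|\theta|\ \ge\ \min\{\delta,\ |\theta(\gamma(0))|,\ |\theta(\gamma(1))|\}\quad\text{along }\gamma. \tag{2}$$

**Lemma 1.** *The projection $x$ maps each component $U$ of $\Sigma\setminus\Gamma$ diffeomorphically onto a convex open set.*

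*Proof.* Give $U$ the metric pulled back from $Q$. Its nonconstant geodesics are the curves just considered. Fix $p\in U$, and let $D\subset T_pU$ be the open star-shaped domain of $\exp_p$. By (2), geodesics from $p$ whose endpoints converge in $U$ stay in a compact subset of $U$. Therefore
$$v_j\in D,\quad v_j\to v,\quad \exp_pv_j\to q\in U\quad\Longrightarrow\quad v\in D,\quad\exp_pv=q. \tag{3}$$

If $Q=\mathbb S^n$, then $D$ contains no vector of length $\pi$. Suppose $v$ were one, and let $q=\exp_pv$. Consider the vectors of length $\pi$ that $\exp_p$ sends to $q$. They form a closed subset of the sphere of radius $\pi$, by (3). They also form an open subset, because every geodesic of length $\pi$ from $p$ ends over $-x(p)$, and $x$ is injective near $q$. That sphere is connected since $n\ge2$, so $\exp_p(-v)=q$. Thus a great circle lifts to a smooth closed curve in $U$. By (1), $h''$ never vanishes on this curve, which is impossible.

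In both geometries, then, $x\circ\exp_p=\exp^Q_{x(p)}\circ\, dx$ maps $D$ diffeomorphically onto an open subset of $Q$, and $|v|=\operatorname{dist}(x(p),x(\exp_pv))$. So $\exp_p(D)$ is open in $U$, and it is closed in $U$ by (3). Hence $\exp_p(D)=U$. It follows that $x$ is injective on $U$, that $x(U)$ is star-shaped about $x(p)$, and that $x(U)$ omits the antipode of $x(p)$. Since $p$ is arbitrary, $x(U)$ is convex. ∎

**Lemma 2.** *The map $f$ embeds $\Sigma$ as the boundary of a body*
$$W=\{(y,t):\ y\in K,\ u_-(y)\le t\le u_+(y)\}.$$
*Here $K\subset Q$ is a convex set homeomorphic to a closed $n$-ball, lying in an open hemisphere if $Q=\mathbb S^n$. The functions $u_\pm$ are continuous and agree exactly on $\partial K$. In the interior of $K$, both $u_-$ and $-u_+$ are strictly convex.*

*Proof.* Let $U$ be a component of $\Sigma\setminus\Gamma$, and put $\Omega=x(U)$ and $K=\overline\Omega=x(\overline U)$.

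*Step 1: $x:\overline U\to K$ is a homeomorphism.* Let $y\in K$, and let $O_j$ be small balls about $y$ shrinking to $y$. The fibre over $y$ is the nested intersection of the compact sets $\overline{U\cap x^{-1}(O_j)}$. These are connected, because $\Omega\cap O_j$ is convex. So the fibre is connected. It is also finite, because $x|_U$ is injective and $x|_\Gamma$ is an immersion of a compact manifold. Hence it is one point.

*Step 2: $K$ is a convex ball.* By continuity, $K$ contains the shortest arc between any two of its non-antipodal points. Suppose that $Q=\mathbb S^n$ and that $K$ contains both $y$ and $-y$. Two points do not separate $\mathbb S^n$, so there is $p\in\partial U$ with $x(p)\ne\pm y$. The half great circle from $y$ through $x(p)$ to $-y$ lies in $K$. Along it, the linear function $\ell=\langle\nu(p),\cdot\rangle$ is odd about $x(p)$.

On the other hand, $N(p)=(\nu(p),0)$. So at $p$ the function $\ell\circ x$ has value zero, differential zero and Hessian $B>0$. By Step 1, $\ell>0$ on a punctured neighbourhood of $x(p)$ in $K$. This contradicts oddness.

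Thus $K$ is convex. If $Q=\mathbb S^n$, the closed convex cone over $K$ contains no line, so $K$ lies in an open hemisphere. In both geometries, central projection identifies $\Omega$ with a bounded convex open subset of $\mathbb R^n$. So $K$ is a ball, and $\partial U\cong\partial K$ is connected.

*Step 3: there are exactly two sheets.* By Step 2, $\partial U$ is a single component of $\Gamma$. Let $U'$ be the component of $\Sigma\setminus\Gamma$ on its other side, where $\theta$ has the opposite sign. Its boundary is connected too, so $\partial U'=\partial U$. Then $\overline U\cup\overline{U'}$ is open and closed, and therefore equals $\Sigma$.

Both sheets project onto $K$, the convex hull of $x(\partial U)$. Write them as graphs of $u_-$ (where $\theta>0$) and $u_+$ (where $\theta<0$). By (1), $u_-$ and $-u_+$ are strictly convex along geodesics of $\Omega$. So $u_--u_+$ has no interior maximum. It vanishes on $\partial K$, so it is negative in $\Omega$. Hence $f$ is injective, with image $\partial W$. ∎

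In particular $\Sigma$, being two balls glued along their boundaries, is a sphere. We identify it with $\partial W$; the normal $N$ points into $W$.

A *horizontal chord* is the shortest arc joining two distinct points of $\Sigma$ at the same height. Lemma 2 has three immediate consequences.

* **(a)** $\Sigma$ has a unique lowest point $(o,t_0)$ and a unique highest point, and $h$ has no other critical point.
* **(b)** A horizontal chord enters $W$ transversally at each end. Indeed, it lies in $W$, whereas a geodesic tangent to $\Sigma$ leaves $W$ immediately because $B>0$.
* **(c)** The part of $\Sigma$ over an open half-space of $Q$ is connected. If nonempty, it consists of two graphs over a convex set that meets $\partial K$, where the graphs join.

## 3. Symmetry

Let $\mathcal S=\{e\in\mathbb R^{n+1}:\langle e,e\rangle=1\}$. For $e\in\mathcal S$, put
$$\ell_e(y,t)=\langle y,e\rangle,\qquad R_e(y,t)=(y-2\langle y,e\rangle e,\ t),\qquad \Sigma_e=\Sigma\cap\{\ell_e>0\}.$$
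The reflection $R_e$ is an isometry of $Q\times\mathbb R$. For distinct $y,y'\in Q$ we have $\langle y-y',y-y'\rangle>0$, and $R_e$ exchanges $(y,t)$ and $(y',t)$ exactly when $e=\pm(y-y')/|y-y'|$. So the set of directions of horizontal chords is
$$E=\{e\in\mathcal S:\ R_e\text{ exchanges two distinct points of }\Sigma\}.$$
Note that $E=-E$.

For every $e\in\overline E$ there is a point $p$ of one of the following types:

* **(I)** $p\in\Sigma_e\cap R_e\Sigma$;
* **(II)** $p\in\Sigma$ and $(e,0)\in T_p\Sigma$, so that $\ell_e(p)=0$.

To see this, take chords whose directions tend to $e$ and whose endpoints converge. If the two limits differ, one of them has type (I). If they coincide, the secant lines in $\mathbb R^{n+1}\times\mathbb R$ converge to a tangent line of the embedded submanifold $\Sigma$, which gives type (II).

**Lemma 3.** *If $e$ lies on the boundary $\partial E$ of $E$ in $\mathcal S$, then $R_e\Sigma=\Sigma$.*

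*Proof.* Let $p$ be any point of type (I) or (II). We first show that
$$\Sigma_e\subset R_e\Sigma\quad\text{near }p. \tag{4}$$

There is a vector $\xi$ at $p$ that points strictly into both $W$ and $R_eW$. For type (I), take the initial velocity of the chord from $p$ to $R_ep$. This is a chord of both hypersurfaces, so (b) applies. For type (II), take $\xi=N(p)$. In this case $R_e$ fixes $p$ and $N(p)$, so the two hypersurfaces are tangent at $p$.

Choose coordinates $(z,z_{n+1})\in\mathbb R^n\times\mathbb R$ centred at $p$, with $\partial_{n+1}=\xi$ at $p$. For type (II), also require $z_1=\ell_e$; this is possible because $d\ell_e\neq0$ and $d\ell_e(\xi)=0$ at $p$. Near $p$, write $\Sigma$ as a graph $z_{n+1}=\phi(z)$. For $e'$ near $e$, write $R_{e'}\Sigma$ as a graph $z_{n+1}=\phi_{e'}(z)$. By the implicit function theorem, $\phi_{e'}$ depends continuously on $e'$.

Let $Z$ be a small ball about $0$ for type (I), and its half $z_1>0$ for type (II). In both cases, the graph of $\phi$ over $Z$ is the part of $\Sigma_e$ near $p$. Put $w=\phi-\phi_e$, so that $w(0)=0$.

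*The function $w$ does not change sign in $Z$.* Otherwise, join two points where it has opposite signs by a segment in $Z$. For every $e'$ near $e$, the function $\phi-\phi_{e'}$ vanishes somewhere on this segment, and $\ell_{e'}>0$ on the graph of $\phi$ over the segment. So $\Sigma_{e'}$ meets $R_{e'}\Sigma$, which means that $e'\in E$. Then $e$ is an interior point of $E$, contrary to hypothesis.

Moreover $Dw(0)=0$. For type (I) this holds because $0$ is an interior extremum, and for type (II) it holds by tangency.

*The function $w$ solves a linear elliptic equation.* Consider any graph $z_{n+1}=\psi(z)$, with normal on the side of increasing $z_{n+1}$. Its metric $g$ and its second fundamental form $B=\alpha D^2\psi+\beta$ are given by smooth functions $g$, $\alpha>0$, $\beta$ of $(z,\psi,D\psi)$. Thus
$$H_r=\sigma_r(g^{-1}B)=F(z,\psi,D\psi,D^2\psi).$$
The matrix $(\partial F/\partial\psi_{ij})$ is positive definite wherever $B>0$, because $\partial\sigma_r/\partial k_i>0$ when all the $k_j$ are positive.

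By the choice of $\xi$, both $\phi$ and $\phi_e$ have $B>0$ and the same constant value of $F$. They also have the same 1-jet at $0$. Hence every $\psi_\lambda=\phi_e+\lambda w$, $0\le\lambda\le1$, has $B>0$ at $0$, and so on $\overline Z$ after we shrink $Z$. The identity
$$0=\int_0^1\frac{d}{d\lambda}F(z,\psi_\lambda,D\psi_\lambda,D^2\psi_\lambda)\,d\lambda$$
is then a uniformly elliptic linear equation for $w$ with bounded coefficients.

Hopf's principle gives $w\equiv0$ on $Z$, which proves (4).

By (4), the set $\Sigma_e\cap R_e\Sigma$ is nonempty. All its points have type (I), so (4) also shows that it is open in $\Sigma_e$. It is closed in $\Sigma_e$, which is connected by (c). Hence $\Sigma_e\subset R_e\Sigma$. The same argument applies to $-e\in\partial E$, and $R_e=R_{-e}$ fixes the points where $\ell_e=0$. So $\Sigma\subset R_e\Sigma$, and equality holds because $R_e$ is an involution. ∎

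**Proof of Theorem A.** By §2, $\Sigma$ is an embedded sphere. A reflection $R_e$ that preserves $\Sigma$ fixes its lowest point $(o,t_0)$. So Lemma 3 gives
$$\partial E\subset o^\perp .$$

The set $\mathcal S\setminus o^\perp$ has two components, exchanged by $e\mapsto-e$. They are open hemispheres if $Q=\mathbb S^n$, and copies of $\mathbb S^{n-1}\times(0,\infty)$ if $Q=\mathbb H^n$. Neither meets $\partial E$. If $E=-E$ met one of them, it would therefore contain both, and $\overline E$ would be all of $\mathcal S$.

However, $K$ is a compact subset of $\mathbb H^n$ or of an open hemisphere, so some $e\in\mathcal S$ has $\ell_e<0$ on $\Sigma$. This $e$ admits no point of type (I) or (II), so $e\notin\overline E$. We conclude that
$$E\subset o^\perp .$$

In other words, $\langle y,o\rangle=\langle y',o\rangle$ whenever $(y,t)$ and $(y',t)$ lie in $\Sigma$. So each horizontal section lies in one geodesic sphere about $o$. By (a), a section strictly between the extreme heights is a closed $(n-1)$-manifold, so it fills that sphere. The union of these sections is dense in $\Sigma$. Hence $\Sigma$ is invariant under all rotations about $\{o\}\times\mathbb R$. ∎

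**Remark.** We used only two properties of the equation: it is invariant under each $R_e$, and it is elliptic where $B>0$. The same proof therefore covers every equation
$$\Phi(k_1,\dots,k_n,\theta,h)=0$$
in which $\Phi$ is smooth, symmetric in the $k_i$, and satisfies $\partial\Phi/\partial k_i>0$ for positive $k_1,\dots,k_n$. An example is $H_r=\varphi(h)$ with $\varphi$ any smooth positive function. The spherical argument of [LMS] does not apply to such equations in general, since it reflects in horizontal hyperplanes.

## 4. Complement: the rotational spheres

Let $M^n$ be $\mathbb S^n$ or a rank-one symmetric space $\mathbb H^m_{\mathbb F}$ of noncompact type. A geodesic sphere of radius $s$ has inward principal curvatures $\kappa_i(s)=\cot s$ in the first case. In the second, they are $\kappa_i(s)=c_i\coth(c_is)$ with constants $c_i>0$. Put
$$P_j=\sigma_j(\kappa_1,\dots,\kappa_{n-1}),\qquad P_0=1,\qquad P_n=0.$$
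For $\mathbb H^m_{\mathbb F}$, let $C(r)=\lim_{s\to\infty}P_r(s)$.

**Theorem B** (see [LMS, Theorems 1 and 4]). *Let $H>0$ and $1\le r\le n$.*

1. *Suppose $M=\mathbb S^n$, or $M=\mathbb H^m_{\mathbb F}$ and $H>C(r)$. Then $M\times\mathbb R$ contains an embedded rotational sphere with $H_r=H$, symmetric about a horizontal hyperplane. It is strictly convex unless $M=\mathbb S^n$, $r=1$ and $H\int_0^{\pi/2}\sin^{n-1}s\,ds\le1$. Every hypersurface in Theorem A is congruent to one of these spheres.*
2. *Suppose $M=\mathbb H^m_{\mathbb F}$ and $H\le C(r)$. Then there is an entire strictly convex rotational graph with $H_r=H$, a unique lowest point and unbounded height. No compact hypersurface has $H_r=H$.*

The linear equation (5) below is that of [LMS]. Parametrizing by the turning angle avoids their gluing, and comparison with a cylinder replaces their use of the maximum principle.

*Proof.* For $\mathbb H^m_{\mathbb F}$, let $J=(0,\infty)$. For $\mathbb S^n$, let $J=(0,\pi)$ if $r=1$ and $J=(0,\pi/2)$ if $r>1$. On $J$ we have $P_{r-1}>0$, and $P_r'<0$ if $r<n$.

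A radial graph $t=u(s)$ has upward normal $-\rho\,\partial_s+\sqrt{1-\rho^2}\,\partial_t$, where $\rho=u'/\sqrt{1+u'^2}$. Differentiating the normal gives the principal curvatures $\rho\kappa_1,\dots,\rho\kappa_{n-1},\rho'$. With $\tau=\rho^r$, the equation $H_r=H$ becomes
$$\tfrac1rP_{r-1}\,\tau'=H-P_r\tau. \tag{5}$$

The function $s^jP_j$ is even and analytic, with value $\binom{n-1}{j}$ at $0$. So a positive integrating factor $\mu$, with $\mu'/\mu=rP_r/P_{r-1}$, equals $s^{n-r}$ times a positive even analytic function. The only solution of (5) with $\tau(0)=0$ is
$$\tau=\frac{rH}{\mu}\int_0^s\frac{\mu}{P_{r-1}},$$
which equals $s^r$ times a positive even analytic function. Thus $\rho=\tau^{1/r}$ extends to an odd analytic function with $\rho'(0)>0$, and the graph is smooth and strictly convex at the axis.

We claim that $\rho'>0$ on $J$. For $r=n$ this is clear from (5). For $r<n$, the right side of (5) is positive near $0$. At a first zero its derivative would be $-P_r'\tau>0$, which is impossible.

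*Case 1.* Here $\tau$ reaches $1$ at some $s_0\in J$. For $\mathbb H^m_{\mathbb F}$, the alternative $\tau<1$ would give $\tau'\ge r(H-P_r)/P_{r-1}$. The right side has a positive limit, a contradiction. For $\mathbb S^n$, $\tau$ is a positive multiple of $\sin^{r-n}s\int_0^s\sin^{n-1}\cos^{1-r}$, which is unbounded on $J$.

Now define, for $0\le\omega\le\pi$,
$$s(\omega)=\rho^{-1}(\sin\omega),\qquad t(\omega)=\int_0^\omega\frac{\sin\zeta}{\rho'(s(\zeta))}\,d\zeta .$$
This smooth curve has velocity $(\cos\omega,\sin\omega)/\rho'$, and $t$ is strictly increasing. Its first half is the profile of our graph, and its second half is the mirror image of the first. It therefore generates the required embedded sphere.

This sphere is strictly convex exactly when all $\kappa_i(s_0)$ are positive. That fails only if $M=\mathbb S^n$, $r=1$ and $\tau(\pi/2)\le1$, which is the stated exception.

For $\Sigma$ as in Theorem A, $K$ is a ball about $o$. Both $u_-$ and $-u_+$ give solutions of (5) with $\tau(0)=0$ and with $\tau=1$ on $\partial K$. By uniqueness, $\Sigma$ is the sphere just constructed, up to an isometry.

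*Case 2.* Here $r<n$, and $\tau'>0$ gives $\tau<H/P_r<1$. So the graph is entire. Since $\rho$ is positive with $\rho'>0$, the graph is strictly convex, has a unique lowest point and has unbounded height.

Finally, take any compact immersed hypersurface and a point of it at maximal distance $s$ from the axis. There it touches the cylinder of radius $s$ from inside. For the inward normal, its second fundamental form dominates that of the cylinder, whose eigenvalues are $\kappa_1(s),\dots,\kappa_{n-1}(s),0$. So $|H_r|\ge P_r(s)>C(r)\ge H$ at that point. ∎
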